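\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ep}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Characterization of Dominating Sets\\ in Bergman Spaces on Strongly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Green and Wagner which describes the dominating sets for Bergman spaces on strongly pseudoconvex domains by relative density and by testing on reproducing kernels. Sufficiency, with a constant polynomial in the density, is proved from scratch using a finite Blaschke product, Harnack's inequality, and a chain of cubes. Necessity uses one outside result, the classical size estimate for the Bergman kernel. An example on the disc shows that the sampling constant has no uniform polynomial bound in terms of the Berezin transform alone.
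\end{abstract}

\section{Introduction}

Let $\mathcal F$ be a space of functions on a domain $\Omega$, normed by an integral. A set $E\subset\Omega$ is \emph{dominating} for $\mathcal F$ if integration over $E$ alone gives an equivalent norm. One would like to recognize these sets geometrically and to estimate the constant in the equivalence, called the \emph{sampling constant}.

For Bergman spaces on the disc and on homogeneous domains, Luecking \cite{L81,L84} showed that the dominating sets are the relatively dense ones, which occupy a fixed proportion $\gamma$ of every invariant ball of some fixed radius. On the disc, Hartmann, Kamissoko, Konate and Orsoni \cite{HKKO} adapted a method of Kovrijkine \cite{K} to bound the sampling constant by a power of $1/\gamma$. Green and Wagner \cite{GW} extended both results to strongly pseudoconvex domains, where there are in general no automorphisms to carry one ball to another.

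The proof in \cite{GW} obtains a Remez-type inequality on Kobayashi balls from a Carleman estimate, uniform bounds for Green functions, and the selection of a good complex line. Its converse direction uses the Balogh--Bonk comparison \cite{BB} of the Kobayashi distance with the Carnot--Carath\'eodory metric of the boundary. Our purpose is to prove the same theorem without these tools.

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. The constants may depend on $\Omega$ and on the parameters fixed in the statement at hand, but not on points, functions, or the set $E$.

\subsection{Main Result}

Let $\Omega=\{\rho<0\}\subset\C^n$ be a bounded domain, where $\rho$ is smooth and strictly plurisubharmonic near $\overline\Omega$ and $\nabla\rho\ne0$ on $\partial\Omega$. Lebesgue measure is denoted by $dA$ or $|\cdot|$. For $\alpha>-1$, put $dA_\alpha=|\rho|^\alpha dA$, $L^p_\alpha(E)=L^p(E,dA_\alpha)$, and $A^p_\alpha(\Omega)=L^p_\alpha(\Omega)\cap\Hol(\Omega)$. With $K_\alpha$ the reproducing kernel of $A^2_\alpha(\Omega)$, set
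\[
k_z^{p,\alpha}=\frac{K_\alpha(\cdot,z)}{\|K_\alpha(\cdot,z)\|_{L^p_\alpha(\Omega)}},\qquad
\tilde T_E^{p,\alpha}(z)=\|k_z^{p,\alpha}\|_{L^p_\alpha(E)}.
\]
For $0<r<1$, let $Y(z,r)$ be the Kobayashi ball with center $z$ and radius $\tanh^{-1}r$.

\begin{theorem}[Green and Wagner]\label{thm:main}
For a measurable set $E\subset\Omega$, the following are equivalent.
\begin{itemize}
\item[(i)] For all $1\le p\le\infty$ and $\alpha>-1$, there is a constant $C_E$ such that
\[ \|f\|_{L^p_\alpha(\Omega)}\le C_E\|f\|_{L^p_\alpha(E)},\qquad f\in A^p_\alpha(\Omega). \]
\item[(ii)] For some $0<r<1$,
\[ \inf_{z\in\Omega}\frac{|E\cap Y(z,r)|}{|Y(z,r)|}>0. \]
\item[(iii)] For some $1<p_0<\infty$ and some integer $\alpha_0\ge0$,
\[ \inf_{z\in\Omega}\tilde T_E^{p_0,\alpha_0}(z)>0. \]
\end{itemize}
If the infimum in (ii) is at least $\gamma$, one may take $C_E=C\gamma^{-q}$, where $C$ and $q$ depend only on $r,p,\alpha,\Omega$. If the infimum in (iii) is at least $\gamma$, then (ii) holds for a radius $r=r(\gamma,p_0,\alpha_0,\Omega)$, and one may again take $C_E=C\gamma^{-q}$, where $C$ and $q$ depend only on this $r$ and on $p,\alpha,p_0,\alpha_0,\Omega$.
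\end{theorem}

In the last assertion the radius is chosen after $\gamma$, as it is in the proof in \cite{GW}. The corresponding sentence of \cite{GW} could also be read as saying that $C$ and $q$ are independent of $\gamma$. That stronger statement is false, even on the disc; see Proposition \ref{prop:example}.

\subsection{Orientation}

Section \ref{sec:local} bounds the measure of the set where a holomorphic function is small. A bound of this form can be integrated over complex lines and passed from one cube to the next. It therefore holds on every bounded connected set, whatever its boundary. In Section \ref{sec:pseudo}, a single Hermitian norm rescales each Kobayashi ball to such a set. Section \ref{subsec:suff} deduces that (ii) implies (i). Section \ref{subsec:nec} completes the proof using a concentration property of the kernels, which is proved in Section \ref{subsec:kernel}. Section \ref{sec:example} contains the example and is not needed for Theorem \ref{thm:main}.

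\section{Local Estimate on Connected Sets}\label{sec:local}

The goal of this section is the following sublevel set estimate.

\begin{proposition}\label{prop:local}
Let $L>0$ and $0<\ep<1$. There are $C,\kappa>0$, depending only on $n,L,\ep$, with the following property. Let $Y\subset\C^n$ be a connected open set of diameter at most $L$. Suppose $f$ is holomorphic with $|f|\le1$ on $\{x:\dist(x,Y)<2\}$, and $|f|\ge\ep$ at some point of $Y$. Then
\[ |\{x\in Y:|f(x)|<\tau\}|\le C\tau^\kappa,\qquad \tau>0. \]
\end{proposition}

We start with a ball, where such estimates are well known; see \cite{B} for much stronger ones. The factorization below is the classical minimum modulus argument. In \cite{K,HKKO} it is followed by a Remez inequality for polynomials, but here it is enough to remove a small disc around each zero.

\begin{lemma}\label{lemma:ball}
Let $f$ be holomorphic on the unit ball of $\C^n$, with $|f|\le1$ and $|f(0)|\ge2^{-N}$ for some $N\ge1$. Then
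\[ |\{x:|x|<\tfrac14,\ |f(x)|<\tau\}|\le C_nN\tau^{2/N},\qquad\tau>0. \]
\end{lemma}

\begin{proof}
Suppose first that $n=1$. Let $a_1,\dots,a_m$ be the zeros of $f$ in $\{|\zeta|<\frac12\}$, listed with multiplicity, and write
\[ f(\zeta)=h(\zeta)\prod_{j=1}^m\frac{\zeta-a_j}{1-\bar a_j\zeta}. \]
By the maximum principle $|h|\le1$. Evaluating at $0$ gives $m\le N$ and $|h(0)|\ge2^{-N}$. The function $-\log|h|$ is nonnegative and harmonic for $|\zeta|<\frac12$, so Harnack's inequality gives $|h|\ge2^{-3N}$ for $|\zeta|<\frac14$. Hence, if $0<s\le1$, $|\zeta|<\frac14$, and $|\zeta-a_j|\ge s$ for every $j$, then
\[ |f(\zeta)|\ge2^{-3N}(s/2)^m\ge(s/16)^N. \]
Take $s=16\tau^{1/N}$. The sublevel set is covered by $m$ discs of radius $s$, so its area is at most $\pi Ns^2=256\pi N\tau^{2/N}$. If $s>1$, this bound is trivial.

For general $n$, apply this to $\zeta\mapsto f(\zeta\theta)$ for each unit vector $\theta$, and integrate using
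\[ \int_{\C^n}g\,dA=\frac1{2\pi}\int_{|\theta|=1}\int_\C g(\zeta\theta)|\zeta|^{2n-2}\,dA(\zeta)\,dS(\theta). \qedhere \]
\end{proof}

The passage to connected sets is the usual chain argument for propagating smallness.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Tile $\C^n$ by a grid of closed cubes of diameter $\frac1{10}$ and keep those that meet $Y$. There are at most $J=J(n,L)$ of them. Since $Y$ is connected, any two are joined by a chain of these cubes in which consecutive ones intersect.

Suppose that one of them, $Q$, contains a point where $|f|\ge2^{-N}$, with $N\ge1$. Lemma \ref{lemma:ball}, centered at that point, gives
\begin{equation}\label{eq:cube}
|Q'\cap\{|f|<\tau\}|\le C_nN\tau^{2/N}
\end{equation}
for every cube $Q'$ that meets $Q$, including $Q$ itself. Choose $N'\ge N$, depending only on $n$ and $N$, so that the right side is less than $|Q'|$ for $\tau=2^{-N'}$. Then $Q'$ contains a point where $|f|\ge2^{-N'}$.

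Start from a point where $|f|\ge\ep$ and repeat this at most $J$ times. We obtain $N_*=N_*(n,L,\ep)$ such that each of our cubes contains a point where $|f|\ge2^{-N_*}$. Now sum (\ref{eq:cube}), with $N=N_*$ and $Q'=Q$, over the cubes.
\end{proof}

\section{Application to Strongly Pseudoconvex Domains}\label{sec:pseudo}

We may assume that $\rho$ is smooth on $\C^n$, positive outside $\overline\Omega$, and constant near infinity. Write $\delta=-\rho$ and $\partial\rho(z)\xi=\sum_j\rho_{z_j}(z)\xi_j$. Taylor's formula reads
\begin{equation}\label{eq:taylor}
\rho(z+\xi)=-\delta(z)+2\re\partial\rho(z)\xi+O(|\xi|^2).
\end{equation}
Since $\nabla\rho\neq0$ on $\partial\Omega$, there is $0<c_0<1$ such that whenever $0<\delta(z)<c_0$, the unit vector $\nu=\nabla\rho(z)/|\nabla\rho(z)|$ is defined and the derivative of $\rho$ in this direction satisfies
\begin{equation}\label{eq:normal}
\partial_\nu\rho(x)\ge c_0\qquad\text{for }|x-z|<c_0.
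\end{equation}

The Kobayashi metric is
\[ F_K(z,\xi)=\inf\{\lambda>0:\ \phi:\D\to\Omega\text{ holomorphic},\ \phi(0)=z,\ \phi'(0)=\xi/\lambda\}, \]
and the Kobayashi distance $d$ is the infimum of the $F_K$-lengths of paths. We use additive radii and write $B(z,R)=\{w:d(z,w)<R\}=Y(z,\tanh R)$. These balls are open and path connected. We will compare $F_K$ with the Hermitian norm
\[ \|\xi\|_z^2=\frac{|\xi|^2}{\delta(z)}+\frac{|\partial\rho(z)\xi|^2}{\delta(z)^2},\qquad z\in\Omega. \]
This form has the eigenvalue $1/\delta$ with multiplicity $n-1$, and its last eigenvalue is $(\delta+|\partial\rho|^2)/\delta^2\approx\delta^{-2}$. So its unit ball has volume $\approx\delta(z)^{n+1}$.

The next two lemmas contain all the geometry we need. The facts are known, and we include short proofs. The first goes back to Graham \cite{G}; bounding $F_K$ from below by means of plurisubharmonic functions is an idea of Sibony \cite{S}.

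\begin{lemma}\label{lemma:metric}
We have $F_K(z,\xi)\approx\|\xi\|_z$. Moreover, there is $c_1>0$ such that for all $z\in\Omega$ and $R>0$,
\begin{equation}\label{eq:ellipsoid}
\{w\in\C^n:\|w-z\|_z<c_1\tanh R\}\subset B(z,R).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:taylor}),
\begin{equation}\label{eq:rho}
\rho(z+\xi)\le\delta(z)\bigl(-1+2\|\xi\|_z+C\|\xi\|_z^2\bigr).
\end{equation}
So for small $c_1$, the maps $\zeta\mapsto z+c_1\zeta\xi/\|\xi\|_z$ send $\D$ into $\Omega$. This gives $F_K(z,\xi)\le\|\xi\|_z/c_1$. It also gives (\ref{eq:ellipsoid}), because holomorphic maps do not increase the Kobayashi distance.

For the lower bound we must show that $\|\phi'(0)\|_z\lesssim1$ for every holomorphic $\phi:\D\to\Omega$ with $\phi(0)=z$. By dilation we may assume that $\phi$ is holomorphic near $\overline\D$. Let $\avg{\cdot}$ denote the mean over the unit circle, and put $\psi=\phi-z$. For a fixed $c>0$, the function $\rho\circ\phi-c|\psi|^2$ is subharmonic. Since $\rho\circ\phi\le0$, the mean value inequality gives
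\[ |\phi'(0)|^2\le\avg{|\psi|^2}\le\delta(z)/c. \]
Next, $h=\partial\rho(z)\psi$ is holomorphic, $h(0)=0$, and $2\re h\le\delta(z)+C|\psi|^2$ by (\ref{eq:taylor}). As $\re h$ has mean zero,
\[ |\partial\rho(z)\phi'(0)|=|h'(0)|\le2\avg{|\re h|}=4\avg{(\re h)^+}\lesssim\delta(z). \qedhere \]
\end{proof}

The second lemma takes the place of the finer descriptions of Kobayashi balls in \cite{Li,AS,BB}.

\begin{lemma}\label{lemma:balls}
Let $z,w\in\Omega$.
\begin{itemize}
\item[(a)] Fix $R>0$. If $w\in B(z,R)$, then $\delta(w)\approx\delta(z)$, $\|\cdot\|_w\approx\|\cdot\|_z$, and $\|w-z\|_z\lesssim1$. Also $|B(z,R)|\approx\delta(z)^{n+1}$.
\item[(b)] Fix $\Lambda\ge1$. If $\|w-z\|_z\le\Lambda$ and $\delta(w)\ge\delta(z)/\Lambda$, then $d(z,w)\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x,y\in\Omega$ we have $|\partial\rho(x)\xi|\le|\partial\rho(y)\xi|+C|x-y||\xi|$. Hence
\begin{equation}\label{eq:compare}
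|x-y|\lesssim\delta(y)^{1/2}\ \text{ and }\ \delta(x)\gtrsim\delta(y)\quad\Longrightarrow\quad\|\cdot\|_x\lesssim\|\cdot\|_y.
\end{equation}

(a) By Lemma \ref{lemma:metric}, there is a path $\sigma$ from $z$ to $w$ with $\int\|\sigma'\|_\sigma\lesssim1$. Since $|(\log\delta(\sigma))'|\le2\|\sigma'\|_\sigma$, we have $\delta(\sigma)\approx\delta(z)$ along the path. Since $|\sigma'|\le\delta(\sigma)^{1/2}\|\sigma'\|_\sigma$, it follows that $|\sigma-z|\lesssim\delta(z)^{1/2}$. Now (\ref{eq:compare}), used in both directions, gives $\|\cdot\|_\sigma\approx\|\cdot\|_z$. Therefore $\|w-z\|_z\le\int\|\sigma'\|_z\lesssim1$. This and (\ref{eq:ellipsoid}) give the volume estimate.

(b) We may assume that $\delta(z)$ is smaller than a constant depending on $\Lambda$. Otherwise $z$ and $w$ lie in a fixed compact subset of $\Omega$, on which $d$ is bounded. By (\ref{eq:rho}), $\rho\le C_\Lambda\delta(z)$ on the segment $[z,w]$. Put $v=c_0^{-1}(C_\Lambda+1)\delta(z)\nu$ and consider the polygonal path
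\[ z\ \longrightarrow\ z-v\ \longrightarrow\ w-v\ \longrightarrow\ w. \]
It stays within distance $\lesssim\delta(z)^{1/2}$ of $z$, so (\ref{eq:normal}) applies. Thus $\delta\ge\delta(z)$ on the first two segments and $\delta\ge\delta(w)$ on the third. In particular the path lies in $\Omega$, and $F_K\lesssim\|\cdot\|_z$ along it by (\ref{eq:compare}). Its length is $\lesssim2\|v\|_z+\|w-z\|_z\lesssim1$.
\end{proof}

Let $\avg{g}_B$ denote the Lebesgue average of $g$ over a set $B$. Given $R>0$ and $f\in\Hol(\Omega)$, define
\[ M_Rf(z)=\sup_{B(z,R+1)}|f|. \]
This function is lower semicontinuous, and it is finite by Lemma \ref{lemma:balls}(a).

\begin{lemma}\label{lemma:mean}
Fix $R>0$, $1\le p<\infty$, and $\alpha>-1$. For measurable $g\ge0$ and $f\in\Hol(\Omega)$,
\begin{gather}
\int_\Omega\avg{g}_{B(z,R)}\,dA_\alpha(z)\lesssim\int_\Omega g\,dA_\alpha,\label{eq:fubini}\\
|f(z)|^p\lesssim\avg{|f|^p}_{B(z,1)},\label{eq:mean}\\
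\|M_Rf\|_{L^p_\alpha(\Omega)}\lesssim\|f\|_{L^p_\alpha(\Omega)}.\label{eq:max}
\end{gather}
\end{lemma}

\begin{proof}
If $d(z,w)<R$, then $\delta(z)^\alpha/|B(z,R)|\approx\delta(w)^\alpha/|B(w,R)|$, so (\ref{eq:fubini}) follows from Fubini's theorem. The mean value inequality on the ellipsoid in (\ref{eq:ellipsoid}) gives (\ref{eq:mean}). Applying (\ref{eq:mean}) at each point of $B(z,R+1)$, we get $M_Rf(z)^p\lesssim\avg{|f|^p}_{B(z,R+2)}$. Then (\ref{eq:fubini}), with radius $R+2$, gives (\ref{eq:max}).
\end{proof}

We can now transfer the local estimate to Kobayashi balls.

\begin{lemma}\label{lemma:local}
Let $R>0$ and $0<\ep<1$. There are $C_2,\kappa>0$, depending only on $R,\ep,\Omega$, such that if $f\in\Hol(\Omega)$ and $|f(z)|>\ep M_Rf(z)$, then
\[ |\{w\in B(z,R):|f(w)|<\tau M_Rf(z)\}|\le C_2\tau^\kappa|B(z,R)|,\qquad\tau>0. \]
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:balls}(a) and (\ref{eq:ellipsoid}), there is $\eta=\eta(R,\Omega)>0$ such that $w\in B(z,R)$ and $\|x-w\|_z<\eta$ imply $x\in B(w,1)\subset B(z,R+1)$. Choose a complex linear map $T$ with $|T\xi|=2\|\xi\|_z/\eta$. The set $Y=T(B(z,R)-z)$ is connected, and its diameter is bounded in terms of $R$ and $\Omega$. So Proposition \ref{prop:local} applies to $Y$ and the function $x\mapsto f(z+T^{-1}x)/M_Rf(z)$. Finally, $T^{-1}$ multiplies volumes by a factor $\approx\delta(z)^{n+1}\approx|B(z,R)|$.
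\end{proof}

\subsection{Sufficiency}\label{subsec:suff}

Following an idea of Luecking \cite{L81}, we discard the points at which $f$ is much smaller than it is nearby. No covering of $\Omega$ is needed.

\begin{proposition}\label{prop:suff}
Let $R>0$, $1\le p\le\infty$, and $\alpha>-1$. There are $C,q>0$ such that if $\gamma>0$ and $|E\cap B(z,R)|\ge\gamma|B(z,R)|$ for all $z\in\Omega$, then
\[ \|f\|_{L^p_\alpha(\Omega)}\le C\gamma^{-q}\|f\|_{L^p_\alpha(E)},\qquad f\in A^p_\alpha(\Omega). \]
\end{proposition}

\begin{proof}
If $p=\infty$, let $\ep=\frac12$. If $p<\infty$, use (\ref{eq:max}) to choose $\ep=\ep(R,p,\alpha,\Omega)\in(0,1)$ so that
\begin{equation}\label{eq:absorb}
\ep^p\|M_Rf\|^p_{L^p_\alpha(\Omega)}\le\tfrac12\|f\|^p_{L^p_\alpha(\Omega)}.
\end{equation}
Take $C_2,\kappa$ from Lemma \ref{lemma:local} and put $\tau=(\gamma/(2C_2))^{1/\kappa}$. Call $z$ \emph{good} if $|f(z)|>\ep M_Rf(z)$. For good $z$, the lemma and the density of $E$ show that
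\begin{equation}\label{eq:good}
|f|\ge\tau|f(z)|\ \text{ on a subset of $E\cap B(z,R)$ of measure at least }\tfrac\gamma2|B(z,R)|.
\end{equation}
If $p=\infty$ and $f\ne0$, any $z$ with $|f(z)|>\frac12\|f\|_\infty$ is good, so $\|f\|_\infty\le2\tau^{-1}\|f\|_{L^\infty(E)}$. If $p<\infty$, then (\ref{eq:good}) shows that every $z\in\Omega$, good or not, satisfies
\[ |f(z)|^p\le\ep^pM_Rf(z)^p+\frac2{\gamma\tau^p}\avg{1_E|f|^p}_{B(z,R)}. \]
Integrate against $dA_\alpha$ and use (\ref{eq:absorb}) and (\ref{eq:fubini}) to get
\[ \|f\|^p_{L^p_\alpha(\Omega)}\le\tfrac12\|f\|^p_{L^p_\alpha(\Omega)}+C\gamma^{-1-p/\kappa}\|f\|^p_{L^p_\alpha(E)}. \]
The first term on the right is finite and can be moved to the left.
\end{proof}

\begin{remark}
The same proof works for $0<p<1$. Also, plurisubharmonicity of $\rho$ was used only in Lemma \ref{lemma:metric}. Any other smooth defining function gives uniformly equivalent norms $\|\cdot\|_z$, so it may be used instead.
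\end{remark}

\subsection{Necessity}\label{subsec:nec}

The converse rests on the fact that $k_z^{p,\alpha}$ is concentrated on a Kobayashi ball about $z$. This reduction is the one made in \cite{GW}; the simplification lies in the proof of the lemma, which is given in Section \ref{subsec:kernel}.

\begin{lemma}\label{lemma:kernel}
Fix $1<p<\infty$ and an integer $\alpha\ge0$. Then $|k_z^{p,\alpha}|^p\lesssim\delta(z)^{-n-1-\alpha}$ on $\Omega$. Moreover, for each $\eta>0$ there is $R>0$ such that
\[ \int_{\Omega\setminus B(z,R)}|k_z^{p,\alpha}|^p\,dA_\alpha\le\eta\qquad\text{for all }z\in\Omega. \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suff} with $R=\tanh^{-1}r$ shows that (ii) implies (i), with the stated constant. Taking $f=k_z^{2,0}$ shows that (i) implies (iii). Now suppose that $\tilde T_E^{p_0,\alpha_0}\ge\gamma$ on $\Omega$, and take $R$ from Lemma \ref{lemma:kernel} with $\eta=\gamma^{p_0}/2$. By that lemma and Lemma \ref{lemma:balls}(a),
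\[ \frac{\gamma^{p_0}}2\le\int_{E\cap B(z,R)}|k_z^{p_0,\alpha_0}|^{p_0}\,dA_{\alpha_0}\le C_R\frac{|E\cap B(z,R)|}{|B(z,R)|}, \]
where $C_R$ depends only on $R,p_0,\alpha_0,\Omega$. So (ii) holds with $r=\tanh R$ and density $\gamma^{p_0}/(2C_R)$. Proposition \ref{prop:suff} then gives the last assertion of the theorem.
\end{proof}

\subsection{Bergman kernel}\label{subsec:kernel}

Put $\beta=n+1+\alpha$ and
\[ D(z,w)=\delta(z)+|w-z|^2+|\partial\rho(z)(w-z)|. \]
By (\ref{eq:taylor}), $\delta(w)\lesssim D(z,w)$. The one result we quote is due to Fefferman \cite{F} for $\alpha=0$; for the weighted kernels see Peloso \cite{P} and Engli\v s \cite{E}. It is also an input in \cite{GW}.

\begin{theoremA}
Let $\alpha\ge0$ be an integer. For all $z,w\in\Omega$,
\[ |K_\alpha(w,z)|\lesssim D(z,w)^{-\beta}\qquad\text{and}\qquad K_\alpha(z,z)\gtrsim\delta(z)^{-\beta}. \]
\end{theoremA}

These are the size estimates contained in the expansion $K_\alpha=a\Psi^{-\beta}+b\log\Psi$. Here $a,b,\Psi$ are smooth on $\overline\Omega\times\overline\Omega$, the function $a$ does not vanish on the boundary diagonal, and $|\Psi|\approx D$. For $z$ in a compact set, the lower bound follows from $K_\alpha(z,z)\ge1/A_\alpha(\Omega)$.

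\begin{proof}[Proof of Lemma \ref{lemma:kernel}]
By (\ref{eq:mean}) and Lemma \ref{lemma:balls}(a), $\|K_\alpha(\cdot,z)\|^p_{L^p_\alpha(\Omega)}\gtrsim\delta(z)^\beta K_\alpha(z,z)^p$. Theorem A therefore gives
\begin{equation}\label{eq:k}
|k_z^{p,\alpha}(w)|^p\lesssim\delta(z)^{\beta(p-1)}D(z,w)^{-\beta p}\le\delta(z)^{-\beta},
\end{equation}
which is the first assertion.

For the second we use the standard volume bound behind the Forelli--Rudin estimates:
\begin{equation}\label{eq:layer}
A_\alpha\{w\in\Omega:D(z,w)<h,\ \delta(w)<s\}\lesssim h^ns^{1+\alpha},\qquad h,s>0.
\end{equation}
If $h\ge c_0^2$, this follows from $A_\alpha\{w\in\Omega:\delta(w)<s\}\lesssim s^{1+\alpha}$. If $h<c_0^2$ and the set is not empty, then $\delta(z)<c_0$ and the set lies in the ball where (\ref{eq:normal}) holds. Write $w-z=\zeta\nu+\xi'$, with $\zeta\in\C$ and $\xi'$ orthogonal to $\C\nu$. Since $\partial\rho(z)(w-z)=\frac12|\nabla\rho(z)|\zeta$, on our set we have $|\zeta|\lesssim h$ and $|\xi'|<h^{1/2}$. By (\ref{eq:normal}), integration in $\re\zeta$ contributes at most $c_0^{-1}\int_0^su^\alpha\,du$. The variables $\im\zeta$ and $\xi'$ range over a set of measure $\lesssim h\cdot h^{n-1}$. This proves (\ref{eq:layer}). In particular, since $\delta(w)\lesssim D(z,w)$, we have $A_\alpha\{D(z,\cdot)<h\}\lesssim h^\beta$.

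Let $L\ge1$ and $\Lambda\ge2L$. Summing (\ref{eq:k}) over dyadic shells, we find
\[ \int_{\{D(z,\cdot)\ge L\delta(z)\}}|k_z^{p,\alpha}|^p\,dA_\alpha\lesssim\sum_{j\ge0}(2^jL)^{-\beta(p-1)}\lesssim L^{-\beta(p-1)}. \]
By (\ref{eq:k}) and (\ref{eq:layer}),
\[ \int_{\{D(z,\cdot)<L\delta(z),\ \delta<\delta(z)/\Lambda\}}|k_z^{p,\alpha}|^p\,dA_\alpha\lesssim L^n\Lambda^{-1-\alpha}. \]
The implied constants do not depend on $L$ or $\Lambda$. Choose first $L$ and then $\Lambda$ so that each integral is at most $\eta/2$ for all $z$. Every remaining $w\in\Omega$ satisfies $\|w-z\|_z^2\le L+L^2\le\Lambda^2$ and $\delta(w)\ge\delta(z)/\Lambda$. By Lemma \ref{lemma:balls}(b), these points lie in $B(z,R)$ for some $R$ independent of $z$.
\end{proof}

\section{Dependence on the Berezin Transform}\label{sec:example}

We finish by showing that in the last assertion of Theorem \ref{thm:main}, $C$ and $q$ cannot both be independent of $\gamma$. Let $\Omega=\D$, $p=p_0=2$, and $\alpha=\alpha_0=0$.

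\begin{proposition}\label{prop:example}
There are absolute constants $c,C>0$ with the following property. For every integer $b>16$, there are an open set $E\subset\D$ and a nonzero $F\in A^2_0(\D)$ such that
\[ \inf_{z\in\D}\tilde T_E^{2,0}(z)\ge cb^{-2}\qquad\text{and}\qquad\|F\|_{L^2(E)}\le C2^{-b}\|F\|_{L^2(\D)}. \]
\end{proposition}

Thus the sampling constant can be as large as $\exp(c'\gamma^{-1/2})$ when $\tilde T_E^{2,0}\ge\gamma$ and $\gamma$ is small. The function $F$ is a lacunary product in the style of Horowitz \cite{H}, with sparse zeros of high order.

\begin{proof}
Put $a=1-1/b$ and
\[ F(z)=\prod_{k\ge0}\left(\frac1a\cdot\frac{a-z^{b^k}}{1-az^{b^k}}\right)^b. \]
On $\D$, the $k$th factor has modulus at most $a^{-b}\le4$ and equals $1+O_b(|z|^{b^k})$. So $F$ is holomorphic and $F(0)=1$. If $|z|\le1-b^{-m}$, then $\sum_{k\ge m}|z|^{b^k}\le\sum_{j\ge0}e^{-b^j}<1$, whence $|F(z)|\le C_b4^m$. Since $\sum_m16^mb^{-m}<\infty$, we have $F\in A^2_0(\D)$.

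Let $Z$ be the set of $\lambda$ such that $\lambda^{b^k}=a$ for some $k\ge0$, and let $E=\bigcup_{\lambda\in Z}Y(\lambda,\frac14)$. From now on the implied constants are absolute. The function $F$ vanishes to order at least $b$ at each $\lambda\in Z$. For $z\in Y(\lambda,\frac14)$, the Schwarz lemma therefore gives
\[ |F(z)|\le2^{-b}\sup_{Y(\lambda,1/2)}|F|\le2^{-b}M_1F(z). \]
The second inequality now follows from (\ref{eq:max}).

For the first, let $z\in\D$ and choose $k\ge0$ with $b^{-k-1}<1-|z|\le b^{-k}$. The solutions of $\lambda^{b^k}=a$ are $b^k$ equally spaced points on a circle, and they satisfy $1-|\lambda|\approx b^{-k-1}$. One of them has $|1-\bar z\lambda|\lesssim b^{-k}$. The set $E$ contains the Euclidean disc of radius $(1-|\lambda|)/4$ about this $\lambda$, so the mean value inequality gives
\[ \tilde T_E^{2,0}(z)\gtrsim(1-|\lambda|)\,|k_z^{2,0}(\lambda)|\approx\frac{(1-|\lambda|)(1-|z|)}{|1-\bar z\lambda|^2}\gtrsim b^{-2}. \qedhere \]
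\end{proof}

\end{document}
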